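\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sinr}{\mathtt{SINR}}
\newcommand{\ps}{\mathtt{P}_{\textnormal{MMSE}}}
\newcommand{\md}{m_{\textnormal{D}}}
\newcommand{\mi}{m_{\textnormal{I}}}
\newcommand{\rv}[1]{\mathsf{#1}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{MMSE Receivers in Poisson Networks under Arbitrary Fading and Antenna Correlation:\\ Exact SINR Law and Transmission Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimum mean square error (MMSE) combining is the best linear receiver against spatially correlated interference, yet exact results for Poisson networks rest on Rayleigh fading. This work derives the exact law of its signal-to-interference-plus-noise ratio for any number $N$ of antennas and any distribution of the desired and interfering channel vectors. Nakagami, Rician, correlated and line-of-sight channels are special cases. For interference-limited networks with path loss exponent $\alpha$, we then show the following. (i) If all links have the same channel distribution, the integral of the success probability over the transmitter density is exactly $N$ times its single-antenna value, whatever that distribution is. This gives a universal bound on the transmission capacity with the best possible constant. (ii) For $\alpha<4$, a deterministic matrix fixed-point equation predicts the density that a link tolerates, up to factors independent of $N$ and of the channel distribution. The threshold $\alpha=4$ is sharp. (iii) For every $\alpha>2$, the same equation gives a necessary and sufficient condition for the transmission capacity to grow linearly in $N$. Linear growth is possible without any scattering.
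\end{abstract}

\section{Introduction}

Dense wireless networks rely on multi-antenna receivers to withstand interference. All antennas of a receiver hear the same transmitters, so the interference is correlated across the array. This correlation limits the diversity of selection combining and maximal-ratio combining (MRC) \cite{haenggi,tanbourgi1,tanbourgi2}. Minimum mean square error (MMSE) combining exploits it and attains the largest signal-to-interference-plus-noise ratio ($\sinr$) of any linear receiver. Its performance therefore tells us how much $N$ receive antennas can be worth under linear processing.

The answer is known for independent Rayleigh fading. Real arrays see line-of-sight components, few scatterers, and antenna correlation that differs from one transmitter to the next. This paper determines the performance of MMSE combining for all such channels.

\subsection{Related Work and Motivation}

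Tanbourgi, Dhillon, Andrews and Jondral \cite{tanbourgi2} analyzed dual-branch MRC in a Poisson field under Nakagami fading. They could compare it with MMSE combining only in the Rayleigh case, and they posed the Nakagami analysis of MMSE combining as an open problem.

For independent Rayleigh fading, Ben Sik Ali, Cardinal and Gagnon \cite{ali} had found the MMSE success probability in closed form by averaging a formula of Gao, Smith and Clark \cite{gao} over the interferer locations. They suggested an extension to Nakagami fading but did not derive one. Their result was carried over to spatial multiplexing \cite{louie}, doubly stochastic networks \cite{zhu} and cellular networks \cite{veetil}, in each case with Rayleigh fading. The obstacle is that the underlying formula uses the unitary invariance of the Gaussian channel vector. Rician channels have been treated for a fixed finite set of interferers \cite{srinivasan}. Large-array limits are available for channel vectors with independent entries \cite{gbs,govindasamy}.

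At the network level, Jindal, Andrews and Weber \cite{jindal} proved that MMSE combining supports a transmitter density of order $N$, compared with $N^{2/\alpha}$ for MRC \cite{hunter}. Their proof also assumes independent Rayleigh fading. It leaves open which propagation environments permit linear growth, and whether some other environment could offer more.

Our proofs use three known tools. The first is that expectation and determinant commute for Poisson sums of rank-one matrices; see Derezi\'nski, Liang and Mahoney \cite{dlm}. The second is the theory of ``new better than used'' distributions \cite{barlow}. The third is Lewis's change of density \cite{lewis}, in the fixed-point form of Cohen and Peng \cite{cohen}. We include the short proofs of what we need from each.

\subsection{Contributions and Outcomes}

\textit{Exact $\sinr$ law:} Theorem~\ref{thm:law} gives the law of the MMSE $\sinr$ for any $N$, any Poisson field, any channel distributions and any noise level. Theorem~\ref{thm:sir} inverts it explicitly in the interference-limited case. Corollary~\ref{cor:nak} solves the problem posed in \cite{tanbourgi2}, for all $N$.

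\textit{Area law:} Theorem~\ref{thm:area} assigns to each desired channel an effective array size, which bounds its success probability from both sides. If all links have the same channel distribution, the mean effective array size is exactly $N$.

\textit{Comparison with simpler models:} Theorem~\ref{thm:lewis} shows that a deterministic covariance model predicts the effective array size up to dimension-free constants if and only if $\alpha<4$. At $\alpha=4$ the loss is at most logarithmic in $N$.

\textit{Transmission capacity:} Corollary~\ref{cor:tc} bounds the transmission capacity of every channel from both sides. Theorem~\ref{thm:linear} characterizes the channels for which it grows linearly in $N$.

\textbf{Notation:} Random quantities are set in sans-serif type, $^*$ is the conjugate transpose, and $\preceq$ is the positive semidefinite order. We write $Q(a,x)=\Gamma(a,x)/\Gamma(a)$. The variable $\rv E$ is unit-mean exponential and independent of everything else.

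\section{System Model}\label{sec:model}

A receiver with $N$ antennas listens to a single-antenna transmitter over the channel $\rv g\in\C^N\setminus\{0\}$. The channels of the interferers, including their path loss relative to the desired link, form a Poisson point process (PPP) $\Pi=\{\rv v_i\}$ on $\C^N\setminus\{0\}$ that is independent of $\rv g$. Its intensity measure $\Lambda$ satisfies $\int\min\{1,\|v\|^2\}\Lambda(\dd v)<\infty$. With noise power $\sigma^2=1/\mathtt{SNR}\ge0$, the interference-plus-noise covariance in a slot is
\begin{equation}
\rv R=\sigma^2I+\sum_i\rv v_i\rv v_i^*.
\end{equation}
We assume that $\rv R$ is almost surely invertible and that the receiver knows $\rv g$ and $\rv R$. The MMSE combiner achieves
\begin{equation}\label{eq:sinr}
\sinr=\rv g^*\rv R^{-1}\rv g=\Big(\min_{w:\,w^*\rv g=1}w^*\rv Rw\Big)^{-1}.
\end{equation}
Its success probability at threshold $T>0$ is $\ps=\PP(\sinr\ge T)$. This \emph{general model} allows any path loss law and location-dependent fading. It includes the Poisson cellular downlink with nearest-station association, conditioned on the serving distance. The network will enter only through
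\begin{align}
\Psi(w)&=\sigma^2\|w\|^2+\int\big(1-e^{-|w^*v|^2}\big)\Lambda(\dd v),\\
M(w)&=\sigma^2I+\int e^{-|w^*v|^2}vv^*\,\Lambda(\dd v).
\end{align}
The matrix $M(w)$ is finite for almost every $w$, since $\int_{\C^N} e^{-\|w\|^2-|w^*v|^2}\|v\|^2\dd w=\pi^N\|v\|^2/(1+\|v\|^2)$.

In the \emph{stationary model}, the desired link has length $d$, the interferer locations $\rv x_i$ form a planar PPP of density $\lambda$, and $\rv v_i=(d/\|\rv x_i\|)^{\alpha/2}\rv h_i$ with $\alpha>2$. Put
\[
\delta=2/\alpha,\qquad \kappa=\lambda\pi d^2\,\Gamma(1-\delta).
\]
The $\rv h_i$ are independent copies of a nonzero random vector $\rv h$. We require only that $\E\|\rv h\|^{2\delta}<\infty$ and that $\rv h$ is not confined to a proper subspace. Then $\rv R$ is almost surely finite and invertible. The entries of $\rv h$ may be dependent in any way.

The path gains $(d/\|\rv x_i\|)^\alpha$ form a PPP with intensity $\kappa\nu$, where
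\begin{equation}\label{eq:nu}
\nu(\dd q)=\frac{\delta}{\Gamma(1-\delta)}\,q^{-1-\delta}\,\dd q .
\end{equation}
Integrating over $q$ gives $\Psi(w)=\sigma^2\|w\|^2+\kappa\psi(w)$ and $M(w)=\sigma^2I+\kappa A(w)$, with
\begin{equation}
\psi(w)=\E|w^*\rv h|^{2\delta},\qquad A(w)=\delta\,\E\big[|w^*\rv h|^{2\delta-2}\rv h\rv h^*\big].
\end{equation}
The function $\psi$ is continuous and positive on the unit sphere. We call the stationary model with $\sigma=0$ the \emph{interference-limited model}. In it, $\kappa^{-1/\delta}\rv R$ has a law that does not depend on $\lambda$.

\section{Success Probability of MMSE Combining}

We first treat the general model. Below, $J_0$ is the Bessel function of order zero.

\begin{theorem}[Exact $\sinr$ law]\label{thm:law}
The function
\begin{equation}\label{eq:f}
f(w)=\pi^{-N}e^{-\Psi(w)}\det M(w)
\end{equation}
is a probability density on $\C^N$. Let $\rv w$ have this density and be independent of $\rv g$.
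\begin{enumerate}
\item[(a)] For every distribution of $\rv g$, the product $\rv E\cdot\sinr$ has the law of $|\rv w^*\rv g|^2$, and
\begin{equation}\label{eq:laplace}
\E\,e^{-s\,\sinr}=\E\,J_0\big(2\sqrt s\,|\rv w^*\rv g|\big),\qquad s\ge0 .
\end{equation}
\item[(b)] If $\rv g\sim\mathcal{CN}(0,\Sigma)$, then $\ps=\int_{w^*\Sigma w\ge T}f(w)\,\dd w$.
\item[(c)] The variable $\Psi(\rv w)$ is Gamma distributed with shape $N$ and scale $1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~A.
\end{IEEEproof}

\begin{remark}
Part (a) also gives the ergodic rate: $\E\ln(1+\sinr)=\E\,\mathrm{Ein}(|\rv w^*\rv g|^2)$, where $\mathrm{Ein}(x)=\int_0^1(1-e^{-xt})\,\dd t/t$. Part (c) is an identity of Duistermaat--Heckman type \cite{dh}, although our proof is probabilistic.
\end{remark}

In the interference-limited model, \eqref{eq:laplace} can be inverted for every $\rv g$ with a single kernel. Let $\rv J$ be the positive stable variable with $\E e^{-s\rv J}=e^{-s^\delta}$, and define
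\begin{equation}\label{eq:K}
K_1(x)=\PP(\rv J^{-\delta}\ge x),\qquad K_N(x)=\sum_{k=0}^{N-1}\frac{(-x)^k}{k!}K_1^{(k)}(x).
\end{equation}
For $\alpha=4$ we have $K_1(x)=\operatorname{erfc}(x/2)$.

\begin{theorem}[Interference-limited success probability]\label{thm:sir}
In the interference-limited model, $\det A(u)/(\delta\,\psi(u)^N)$ is a probability density with respect to the uniform distribution on the unit sphere of $\C^N$. Let $\rv u$ have this density and be independent of $\rv g$. Then
\begin{equation}\label{eq:sir}
\ps=\E\,K_N\!\left(\frac{\kappa\,T^\delta\,\psi(\rv u)}{|\rv u^*\rv g|^{2\delta}}\right).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~B.
\end{IEEEproof}

We next specialize to the fading model of \cite{tanbourgi2}, with noise. All channel entries are independent and have uniform phases. Their powers are unit-mean Gamma variables, with integer shape $\md$ on the desired link and any shape $\mi>0$ on the interfering links. Then $\psi$ depends only on $x_n=|w_n|^2$, and we write it as $\psi(x)$. Let $|x|_1=\sum_nx_n$, let $L_m$ be the Laguerre polynomial, and define $c_k(x)$ by
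\[
\prod_{n=1}^NL_{\md-1}\big(z\,x_n/|x|_1\big)=\sum_{k=0}^{N(\md-1)}c_k(x)\,z^k .
\]

\begin{corollary}[Special case: Nakagami fading]\label{cor:nak}
In the stationary model with Nakagami fading,
\begin{equation}\label{eq:psinak}
\psi(x)=\frac{\delta\,\Gamma(1+\delta)}{\Gamma(1-\delta)}\int_0^\infty\Big(1-\prod_{n=1}^N{}_1F_1\big(\mi;1;-tx_n/\mi\big)\Big)\frac{\dd t}{t^{1+\delta}} .
\end{equation}
With $y_n(x)=\sigma^2x_n+(\kappa/\delta)\,x_n\,\partial\psi/\partial x_n$, the success probability is
\begin{equation}\label{eq:nak}
\ps=1-\sum_{k=0}^{N(\md-1)}(-1)^k\frac{\partial^k}{\partial t^k}\left[\int_{x\ge0,\ |x|_1\le\md T/t}c_k(x)\,e^{-|y(x)|_1}\det\frac{\partial y}{\partial x}\,\dd x\right]_{t=1}.
\end{equation}
For $N=2$ and $\sigma=0$, put $\bar\psi(z)=\psi(z,1-z)$ and $\eta(z)=z+z(1-z)\bar\psi'(z)/(\delta\bar\psi(z))$. Then
\begin{equation}\label{eq:nak2}
\ps=\sum_{k=0}^{2\md-2}(-1)^k\frac{\partial^k}{\partial t^k}\left[\int_0^1c_k(z,1-z)\,Q\Big(2,\kappa\bar\psi(z)\big(\md T/t\big)^\delta\Big)\,\eta'(z)\,\dd z\right]_{t=1}.
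\end{equation}
\end{corollary}
\begin{IEEEproof}
See Appendix~C.
\end{IEEEproof}

The dimension of these integrals grows with $N$. The next result extracts from them one number that controls the performance for every $N$. Define the reference density
\begin{equation}
\lambda_0=\frac{1}{\pi d^2T^\delta\,\Gamma(1+\delta)\Gamma(1-\delta)}=\frac{\sin(\pi\delta)}{\pi^2\delta\,d^2\,T^\delta}.
\end{equation}

\begin{definition}[Effective array size]
With $\rv u$ as in Theorem~\ref{thm:sir}, the effective array size of $g\ne0$ is
\[
\tau(g)=N\,\E\big[|\rv u^*g|^{2\delta}/\psi(\rv u)\big].
\]
\end{definition}

The function $\tau$ is continuous, positive and homogeneous of degree $2\delta$. It does not depend on $\lambda$, $d$ or $T$.

\begin{theorem}[Area law]\label{thm:area}
In the interference-limited model, fix $\rv g=g$. Then
\begin{equation}\label{eq:two}
\int_0^\infty\ps\,\dd\lambda=\lambda_0\tau(g),\qquad 1-\frac{\lambda}{\lambda_0\tau(g)}\le\ps\le\exp\Big(1-\frac{\lambda}{\lambda_0\tau(g)}\Big).
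\end{equation}
Moreover, $\E\,\tau(\rv h)=N$. Hence, if $\rv g$ has the same distribution as $\rv h$, then
\begin{equation}\label{eq:area}
\int_0^\infty\ps\,\dd\lambda=N\lambda_0 ,
\end{equation}
regardless of that distribution.
\end{theorem}
\begin{IEEEproof}
See Appendix~D.
\end{IEEEproof}

A change of fading law or array geometry common to all links can therefore improve the success probability at some densities only by degrading it at others.

\begin{remark}
For $N=1$, \eqref{eq:area} is equivalent to the known fading invariance of the mean number of decodable transmitters; see \cite{bk}. For general $N$, it is a Poisson-network counterpart of the conservation law for $\sum_i\sinr_i/(1+\sinr_i)$ in code-division multiple access \cite{vat}.
\end{remark}

\section{Comparison with Simpler Models}

Two simplifications are natural: replace the interfering channels by independent Rayleigh ones, or replace $\rv R$ by a deterministic matrix. We now quantify the error of each.

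\subsection{Independent Rayleigh Model}

\begin{corollary}[Rayleigh desired link, arbitrary interferers]\label{cor:ray}
In the general model, let $\rv g\sim\mathcal{CN}(0,I)$. Let $\Psi_-$ and $\Psi_+$ be the minimum and maximum of $\Psi$ on $\{\|w\|^2=T\}$. Then
\begin{equation}
Q(N,\Psi_+)\le\ps\le Q(N,\Psi_-).
\end{equation}
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:law}(b), $\ps=\PP(\|\rv w\|^2\ge T)$. Since $\Psi$ is nondecreasing along rays,
$\{\Psi>\Psi_+\}\subset\{\|w\|^2\ge T\}\subset\{\Psi\ge\Psi_-\}$. Now apply Theorem~\ref{thm:law}(c).
\end{IEEEproof}

In the stationary model with $\rv h\sim\mathcal{CN}(0,I)$, the bounds coincide and give the formula $Q(N,\sigma^2T+\lambda/\lambda_0)$ of \cite{ali}.

For any other $\rv h$ with $\E\,\rv h\rv h^*=I$, Jensen's inequality gives $\Psi_+\le\sigma^2T+\kappa T^\delta$. The formula of \cite{ali} thus remains a lower bound once the density is multiplied by $1/\Gamma(1+\delta)<1.13$. This holds for all $N$, $T$ and $\sigma$.

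Finally, $\Psi_\pm=\Theta(T^\delta)$ as $T\to0$ for every $\rv h$. The outage probability of a Rayleigh link is therefore always $\Theta(T^{2N/\alpha})$, whereas the order found for MRC in \cite{tanbourgi2} is $T^{2/\alpha}$.

\subsection{Deterministic-Covariance Model}

In the stationary model $\rv R$ has infinite mean, so it cannot be replaced by its average. We use instead the fixed point of
\[
\mathcal T(B)=\E\big[(\rv h^*B^{-1}\rv h)^{\delta-1}\rv h\rv h^*\big].
\]
This map sends positive definite matrices to positive definite matrices, preserves $\preceq$, and satisfies $\mathcal T(cB)=c^{1-\delta}\mathcal T(B)$. It is therefore a $(1-\delta)$-contraction in the complete metric $\min\{\ln c:\ c^{-1}B\preceq B'\preceq cB\}$. Hence it has a unique fixed point, to which its iterates converge geometrically. This is the argument of \cite{cohen}.

\begin{definition}[Deterministic-covariance model]
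Let $\Omega=\mathcal T(\Omega)$. The predicted array size of $g$ is $\ell(g)=(g^*\Omega^{-1}g)^\delta$.
\end{definition}

In the terminology of \cite{lewis,cohen}, $\ell$ is the $L_{2\delta}$ Lewis weight. Taking the trace of $\Omega^{-1}\mathcal T(\Omega)=I$ shows that $\E\,\ell(\rv h)=N$. So $\ell$ and $\tau$ agree on average. The next theorem compares them at every single channel vector.

\begin{theorem}[Accuracy of the deterministic-covariance model]\label{thm:lewis}
For every $N$, every distribution of $\rv h$ and every $g\neq0$:
\begin{enumerate}
\item[(a)] If $\alpha>2$, then $\tau(g)\le\frac\alpha2\,\ell(g)$.
\item[(b)] If $2<\alpha<4$, then $\tau(g)\ge\ell(g)/C_\alpha$, where $C_\alpha=\Gamma(1+\frac\alpha2)\,\Gamma(2-\frac\alpha2)$.
\item[(c)] If $\alpha=4$, then $\tau(g)\ge\ell(g)/\big(2e(2+\ln N)\big)$.
\end{enumerate}
For each $\alpha\ge4$, the infimum of $\tau(g)/\ell(g)$ over all $N$, all distributions of $\rv h$ and all $g$ is zero.
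\end{theorem}
\begin{IEEEproof}
See Appendix~E.
\end{IEEEproof}

For $\alpha=3$, for example, $0.42\le\tau/\ell\le1.5$. Both constants tend to $1$ as $\alpha\to2$.

\section{Discussion}

We now turn to network throughput in the interference-limited model. Let $\lambda(\epsilon)=\sup\{\lambda:\ps\ge1-\epsilon\}$. The transmission capacity \cite{weber} is $c(\epsilon)=(1-\epsilon)\lambda(\epsilon)$.

\subsection{Transmission Capacity for Arbitrary Channels}

Define the quantile $q_\tau(\epsilon)=\sup\{y:\PP(\tau(\rv g)<y)\le\epsilon\}$, and define $q_\ell$ in the same way.

\begin{corollary}[Transmission capacity]\label{cor:tc}
For any distributions of $\rv g$ and $\rv h$ and any $0<\epsilon<1/2$,
\begin{equation}\label{eq:tc}
\frac\epsilon2\,q_\tau(\epsilon/2)\le\frac{\lambda(\epsilon)}{\lambda_0}\le2\,q_\tau(2\epsilon)\le\alpha\,q_\ell(2\epsilon).
\end{equation}
For $\alpha<4$, the left side is at least $\epsilon\,q_\ell(\epsilon/2)/(2C_\alpha)$. If $\rv g$ and $\rv h$ have the same distribution, then for all $0<\epsilon<1$,
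\begin{equation}\label{eq:converse}
c(\epsilon)\le N\lambda_0 .
\end{equation}
If in addition $\tau(\rv h)$ is almost surely constant, then $c(\epsilon)\ge\epsilon(1-\epsilon)N\lambda_0$.
\end{corollary}
\begin{IEEEproof}
Put $t=\lambda/\lambda_0$. By \eqref{eq:two}, for every $y>0$,
\[
\tfrac12\,\PP\big(\tau(\rv g)<t/2\big)\le1-\ps\le\PP\big(\tau(\rv g)<y\big)+t/y .
\]
The choice $y=q_\tau(\epsilon/2)$, $t=\epsilon y/2$ makes the right side at most $\epsilon$. Any $t>2q_\tau(2\epsilon)$ makes the left side exceed $\epsilon$. The bounds involving $q_\ell$ follow from Theorem~\ref{thm:lewis}. Since $\ps$ is nonincreasing in $\lambda$, \eqref{eq:area} gives $\lambda\ps\le N\lambda_0$, which is \eqref{eq:converse}. A constant $\tau(\rv h)$ must equal $N$, so the last claim follows from \eqref{eq:two}.
\end{IEEEproof}

The bound \eqref{eq:converse} also holds with noise and for every other linear receiver, since neither can increase the $\sinr$. Its constant cannot be lowered: for Rayleigh fading, $\ps=Q(N,\lambda/\lambda_0)$ gives $c(\epsilon)/(N\lambda_0)\to1-\epsilon$ as $N\to\infty$.

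The factor $\epsilon$ in the lower bounds is also needed. If $\rv g$ and $\rv h$ are uniform on an orthonormal basis, the array splits into $N$ single-antenna receivers, each facing density $\lambda/N$. Then $\tau(\rv h)=N$, and $c(\epsilon)=\Theta(\epsilon N\lambda_0)$ as $\epsilon\to0$.

\subsection{When Does the Capacity Grow Linearly?}

\begin{theorem}[Criterion for linear scaling]\label{thm:linear}
Fix $\alpha>2$, $d$ and $T$. For each $N$, let all links have the distribution of some $\rv h^{(N)}\in\C^N$, with predicted array size $\ell_N$ and transmission capacity $c_N$. Then $\liminf_{N}c_N(\epsilon)/N>0$ for every $\epsilon\in(0,1)$ if and only if
\begin{equation}\label{eq:crit}
\lim_{\xi\downarrow0}\ \limsup_{N\to\infty}\ \PP\big(\ell_N(\rv h^{(N)})<\xi N\big)=0 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~F.
\end{IEEEproof}

Unlike Theorem~\ref{thm:lewis}(b), this criterion has no restriction on $\alpha$. We close with three examples.

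\textit{Correlated Nakagami fading:} Let $\rv h=B\tilde{\rv h}$, where $B$ is invertible and $\tilde{\rv h}$ has independent Nakagami entries with a fixed parameter. By uniqueness, the fixed point for $\tilde{\rv h}$ is invariant under coordinate permutations and phase rotations, so it is a multiple of $I$. Hence $\ell(\rv h)/N=\|\tilde{\rv h}\|^{2\delta}/\E\|\tilde{\rv h}\|^{2\delta}\to1$ in probability. The capacity is linear in $N$.

\textit{Low-rank channels:} Suppose that, with probability bounded away from zero, $\rv h^{(N)}$ lies in a subspace $U_N$ of dimension $o(N)$. In coordinates where $\Omega=I$, taking the trace of $\mathcal T(I)=I$ over $U_N$ gives $\E[\ell_N(\rv h^{(N)});\,\rv h^{(N)}\in U_N]\le\dim U_N$. So \eqref{eq:crit} fails.

\textit{Pure line of sight:} For a uniform linear array, $\rv h=(1,e^{j\omega},\dots,e^{j(N-1)\omega})$ with a random spatial frequency $\omega$. If $\omega$ is uniform on $[0,2\pi)$, shifting $\omega$ is a unitary map that preserves the distribution of $\rv h$. Hence $\tau=N$ at every steering vector. If $\omega$ has any density bounded by $\beta/(2\pi)$, the interferers can be realized as a subset of those of the uniform model with density $\beta\lambda$. Then \eqref{eq:two} and \eqref{eq:converse} give
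\[
\epsilon(1-\epsilon)N\lambda_0/\beta\le c(\epsilon)\le N\lambda_0\qquad\text{for every }N.
\]
The linear growth found in \cite{jindal} therefore does not require scattering.

\section{Conclusion and Future Work}

We derived the exact $\sinr$ law of MMSE combining in a Poisson field for arbitrary channel distributions. In interference-limited networks with a common channel distribution, $N$ antennas provide a mean effective array size of exactly $N$. The propagation environment decides how this total is shared among channel realizations, and Lewis weights tell when the sharing is even enough for linear capacity growth.

Several questions remain. Our lower bounds on the transmission capacity neglect noise, and all results assume single-stream transmitters and perfect channel knowledge at the receiver. For $\alpha\ge4$, we have not determined the exact rate at which $\tau/\ell$ can decay with $N$. We also do not know whether isotropic interference is the worst case for a Rayleigh link at every threshold when $\E\|\rv h\|^{2\delta}$ is fixed.

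\section*{Appendix}

We use two standard facts about a PPP $\Pi$ with intensity $\Lambda$ \cite{last}. Its $k$th factorial moment measure is $\Lambda^{\otimes k}$. It also satisfies the Mecke formula
\[
\E\sum_{z\in\Pi}F(z,\Pi)=\int\E F(z,\Pi\cup\{z\})\,\Lambda(\dd z)
\]
for nonnegative or absolutely integrable $F$.

\subsection*{A. Proof of Theorem~\ref{thm:law}}

Let $\rv z\sim\mathcal{CN}(0,I)$ be independent of $(\Pi,\rv g)$, and put $\rv w=\rv R^{-1/2}\rv z$. This vector is independent of $\rv g$ and has density
\begin{equation}\label{eq:mix}
\pi^{-N}\,\E\big[e^{-w^*\rv Rw}\det\rv R\big].
\end{equation}
We show that \eqref{eq:mix} equals $f(w)$ whenever $M(w)$ is finite.

By the Laplace functional of a PPP, $\E e^{-w^*\rv Rw}=e^{-\Psi(w)}$. Let $\E_w$ denote expectation under the probability measure $e^{\Psi(w)-w^*\rv Rw}\dd\PP$. For $\phi\ge0$, the same functional gives
\[
\E_w\,e^{-\sum_i\phi(\rv v_i)}=\exp\Big(-\int(1-e^{-\phi(v)})\,e^{-|w^*v|^2}\Lambda(\dd v)\Big).
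\]
Under this measure, $\Pi$ is therefore a PPP with intensity $\Lambda_w(\dd v)=e^{-|w^*v|^2}\Lambda(\dd v)$.

For a measure $\mu$ on $\C^N$ with finite second moment, the Cauchy--Binet identity reads
\begin{equation}\label{eq:cb}
\det\int vv^*\mu(\dd v)=\frac1{N!}\int|\det(v_1,\dots,v_N)|^2\,\mu(\dd v_1)\cdots\mu(\dd v_N).
\end{equation}
Let $\mu_0$ put unit mass at each of $\sigma e_1,\dots,\sigma e_N$, where the $e_n$ are the standard basis vectors. Apply \eqref{eq:cb} to $\mu_0+\Pi$, viewing $\Pi$ as a counting measure. The left side is $\det\rv R$. On the right, every term that uses a point of $\Pi$ twice vanishes. Only sums over distinct points remain, and taking $\E_w$ replaces each of them by an integral against a power of $\Lambda_w$. Applying \eqref{eq:cb} again, now to $\mu_0+\Lambda_w$, we get $\E_w\det\rv R=\det M(w)$. Hence \eqref{eq:mix} equals $f(w)$.

(a) Given $\rv R$ and $\rv g$, we have $\rv w^*\rv g\sim\mathcal{CN}(0,\sinr)$. This proves the first claim. It also shows that $e^{-s\,\sinr}$ is the conditional mean of $\exp(2j\sqrt s\operatorname{Re}\rv w^*\rv g)$. Averaging over the uniform phase of $\rv w^*\rv g$ gives \eqref{eq:laplace}.

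(b) Given $\rv R$, both $\sinr$ and $\rv w^*\Sigma\rv w$ are Hermitian forms in a standard Gaussian vector. Their matrices $\Sigma^{1/2}\rv R^{-1}\Sigma^{1/2}$ and $\rv R^{-1/2}\Sigma\rv R^{-1/2}$ have the same eigenvalues, so the two forms have the same law.

(c) For $c\ge1$, replace $(\sigma^2,\Lambda)$ by $(c\sigma^2,c\Lambda)$. The covariance remains invertible, and $(\Psi,M)$ becomes $(c\Psi,cM)$. The new density integrates to one, so
\[
c^N\,\E\,e^{-(c-1)\Psi(\rv w)}=1 .
\]
Thus $\Psi(\rv w)$ has Laplace transform $(1+s)^{-N}$. \hfill$\blacksquare$

\subsection*{B. Proof of Theorem~\ref{thm:sir}}

Write $w=\sqrt r\,u$ with $\|u\|=1$, and let $\dd u$ be the uniform distribution on the sphere. Then $\dd w=\pi^Nr^{N-1}\dd r\,\dd u/\Gamma(N)$. By the homogeneity of $\psi$ and $A$, the stationary model has
\begin{equation}\label{eq:polar}
f(w)\,\dd w=\frac{e^{-\sigma^2r-\kappa r^\delta\psi(u)}}{\Gamma(N)}\det\big(\sigma^2rI+\kappa r^\delta A(u)\big)\frac{\dd r}r\,\dd u .
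\end{equation}
For $\sigma=0$, the substitution $y=\kappa r^\delta\psi(u)$ turns this into
\begin{equation}\label{eq:factor}
\frac{y^{N-1}e^{-y}}{\Gamma(N)}\,\dd y\cdot\frac{\det A(u)}{\delta\,\psi(u)^N}\,\dd u .
\end{equation}
So $\rv u=\rv w/\|\rv w\|$ has the stated density and is independent of the Gamma variable $\Psi(\rv w)$.

Fix $\rv g=g$ and put $\rv Y=|\rv u^*g|^{2\delta}/\psi(\rv u)$. This variable is bounded and almost surely positive. By Theorem~\ref{thm:law}(a), $\kappa\,\sinr^\delta\,\rv E^\delta$ has the law of $\kappa|\rv w^*g|^{2\delta}=\Psi(\rv w)\rv Y$. Hence, for $\operatorname{Re}s>0$,
\begin{equation}\label{eq:mellin}
\E\big(\kappa\,\sinr^\delta\big)^s=\frac{\Gamma(N+s)}{\Gamma(N)\,\Gamma(1+\delta s)}\,\E\,\rv Y^s .
\end{equation}
Since $\delta<1$, Stirling's formula shows that the Gamma ratio decays exponentially on vertical lines. Mellin inversion and Fubini's theorem therefore give $\PP(\kappa\,\sinr^\delta\ge x)=\E\,\tilde K_N(x/\rv Y)$, where
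\[
\tilde K_N(x)=\frac1{2\pi j}\int_{\operatorname{Re}s=1}\frac{\Gamma(N+s)}{\Gamma(N)\,\Gamma(1+\delta s)}\,\frac{x^{-s}}s\,\dd s .
\]

It remains to identify the kernel. The case $N=1$, $\rv h=g=\kappa=1$ has $\rv R\sim\rv J$ and $\rv Y=1$, so $\tilde K_1=K_1$. With the Pochhammer symbol $(s)_k$, we have $(-x)^k\partial_x^kx^{-s}=(s)_kx^{-s}$ and
\[
\sum_{k=0}^{N-1}\frac{(s)_k}{k!}=\frac{\Gamma(N+s)}{\Gamma(N)\Gamma(1+s)} .
\]
Differentiation under the integral now gives $\tilde K_N=K_N$.

The kernel is bounded. For $x\ge1$ this is clear from the integral, and for $x\le1$ it follows by moving the contour to $\operatorname{Re}s=-1/2$. We may thus set $x=\kappa T^\delta$ and average over $\rv g$ to obtain \eqref{eq:sir}. \hfill$\blacksquare$

\subsection*{C. Proof of Corollary~\ref{cor:nak}}

For a Nakagami entry $\rv a$ with parameter $m$, we have $\E|\rv a|^{2k}=(m)_k/m^k$. The power series of $J_0$ gives
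\[
\varphi_m(t):=\E J_0(2\sqrt t|\rv a|)={}_1F_1(m;1;-t/m).
\]
For integer $m$, Kummer's transformation yields $\varphi_m(t)=e^{-t/m}L_{m-1}(t/m)$. By circular symmetry these means are characteristic functions, so independence gives
\begin{equation}\label{eq:prod}
\E J_0(2\sqrt t|w^*\rv h|)=\prod_n\varphi_{\mi}(tx_n),
\end{equation}
and likewise for $\rv g$. By scaling, $|z|^{2\delta}$ is a constant multiple of $\int_0^\infty(1-J_0(2\sqrt t|z|))t^{-1-\delta}\dd t$. Averaging over $z\sim\mathcal{CN}(0,1)$ shows that the constant is $\delta\Gamma(1+\delta)/\Gamma(1-\delta)$. This proves \eqref{eq:psinak}. Each $t^k\varphi_m^{(k)}(t)$ is bounded on $[0,\infty)$, so $\psi$ is smooth on $(0,\infty)^N$.

In the sense of distributions, $\partial_z\partial_{\bar z}|z|^{2\delta}=\delta^2|z|^{2\delta-2}$. By Fubini's theorem, almost everywhere,
\[
\delta A_{nl}(w)=\frac{\partial^2\psi}{\partial\bar w_n\partial w_l}=1_{\{n=l\}}\frac{\partial\psi}{\partial x_n}+w_n\bar w_l\frac{\partial^2\psi}{\partial x_n\partial x_l}.
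\]
Conjugating by $\operatorname{diag}(w)$ and transposing gives $\det M(w)=\det(\partial y/\partial x)$. Euler's relation gives $\Psi(w)=|y|_1$. Hence the vector $\rv x=(|\rv w_n|^2)_n$ has density $e^{-|y|_1}\det(\partial y/\partial x)$.

Put $\rv r=|\rv x|_1/\md$ and $H_k(r)=\E[c_k(\rv x);\,\rv r\le r]$. By \eqref{eq:laplace} and \eqref{eq:prod} for $\rv g$,
\begin{align*}
\E e^{-s\,\sinr}&=\sum_k\E\big[c_k(\rv x)(s\rv r)^ke^{-s\rv r}\big]
=\sum_k(-\partial_t)^k\,\E\big[c_k(\rv x)e^{-st\rv r}\big]\Big|_{t=1}\\
&=\sum_k(-\partial_t)^k\int_0^\infty se^{-sT}H_k(T/t)\,\dd T\,\Big|_{t=1}.
\end{align*}
To move the derivatives inside, expand the determinant in \eqref{eq:polar} in powers of $r$. All exponents are positive, and all coefficients are nonnegative functions of $u$. These coefficients are integrable, because $f$ is integrable and $\psi$ lies between positive constants on the sphere. Also, $c_k$ is bounded and depends only on $u$. It follows that every $(r\partial_r)^lH_k$ is bounded and continuous, which justifies the interchange.

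The left side equals $\int_0^\infty se^{-sT}\PP(\sinr\le T)\,\dd T$. By uniqueness of Laplace transforms and right-continuity,
\[
\PP(\sinr\le T)=\sum_k(-\partial_t)^kH_k(T/t)\big|_{t=1}.
\]
This function is continuous in $T$, and \eqref{eq:nak} follows.

For $N=2$ and $\sigma=0$, put $z=x_1/|x|_1$. Euler's relation gives $y_1/|y|_1=\eta(z)$. In the coordinates $(b,z)$ with $b=|y|_1=\kappa\bar\psi(z)|x|_1^\delta$, the density of $\rv x$ becomes $be^{-b}\eta'(z)$. Integrating over $b$ and using $c_0=1$ gives \eqref{eq:nak2}. \hfill$\blacksquare$

\subsection*{D. Proof of Theorem~\ref{thm:area}}

We need a classical fact from reliability theory \cite{barlow}.

\begin{lemma}\label{lem:nbu}
Let $\rv Z>0$ have finite mean $m$. Suppose that $F(t)=\PP(\rv Z\ge t)$ satisfies $F(s+t)\le F(s)F(t)$ for all $s,t\ge0$. Then
\[
1-t/m\le F(t)\le e^{1-t/m},
\]
and $\E\,\rv Z^p\le\Gamma(1+p)\,m^p$ for $p\ge1$ and for $-1<p<0$.
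\end{lemma}
\begin{IEEEproof}
Let $U(t)=\int_t^\infty F=\E(\rv Z-t)^+$. Then $m-t\le U(t)\le mF(t)$, which gives the lower bound. It also gives $U'\le-U/m$ almost everywhere, so $U(t)\le me^{-t/m}$. For $t\ge m$ we obtain $mF(t)\le U(t-m)\le me^{1-t/m}$. For $t<m$ the upper bound is trivial.

Finally, $\rv Z$ and $m\rv E$ have equal means, and $\E(\rv Z-t)^+\le\E(m\rv E-t)^+$ for all $t$. So $\rv Z$ is smaller than $m\rv E$ in convex order. Apply this to the convex function $(z+\xi)^p$ and let $\xi\downarrow0$.
\end{IEEEproof}

Fix $g$ and define
\begin{equation}\label{eq:XV}
\rv X(g)=\Gamma(1+\delta)\,\kappa\,\sinr^\delta,\qquad\rv V(g)=\kappa\,(\rv E\cdot\sinr)^\delta .
\end{equation}
Their laws do not depend on $\lambda$. By \eqref{eq:mellin} with $s=1$, both have mean $\tau(g)$. Since $\ps=\PP(\rv X(g)\ge\lambda/\lambda_0)$, the integral in \eqref{eq:two} follows.

Let $\rv C_t$ denote $1/\sinr$ in the network with $\kappa=t$. The network with $\kappa=s+t$ is the superposition of two independent networks with $\kappa=s$ and $\kappa=t$. The minimum in \eqref{eq:sinr} is superadditive in $\rv R$. Under this coupling, therefore,
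\[
\rv C_{s+t}\ge\rv C_s+\rv C'_t
\]
with independent nonnegative summands. By scaling,
\[
\PP\big(\rv X(g)\ge\Gamma(1+\delta)t\big)=\PP(\rv C_t\le1),\qquad\PP(\rv V(g)\ge t)=\E e^{-\rv C_t}.
\]
Both functions are thus submultiplicative in $t$, so Lemma~\ref{lem:nbu} applies to $\rv X(g)$ and to $\rv V(g)$. Applied to $\rv X(g)$, it gives the bounds in \eqref{eq:two}.

Finally, averaging first over $\rv h$ in the definition of $\tau$ gives $\E\,\tau(\rv h)=N\,\E[\psi(\rv u)/\psi(\rv u)]=N$. \hfill$\blacksquare$

\subsection*{E. Proof of Theorem~\ref{thm:lewis}}

\textit{Normalization.} Take $\sigma=0$ and $\kappa=1$. Multiplying all channels by one invertible matrix $B$ leaves the $\sinr$ unchanged, and hence also $\tau=\E\,\rv X$. It maps $\Omega$ to $B\Omega B^*$, so $\ell$ is unchanged too. We may therefore assume $\Omega=I$, so that $\ell(g)=\|g\|^{2\delta}$. By homogeneity it suffices to consider unit vectors $g$.

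Write $\rv R=\sum_i\rv q_i\rv u_i\rv u_i^*$ with $\rv q_i=\|\rv v_i\|^2$ and $\rv u_i=\rv v_i/\|\rv v_i\|$. By \eqref{eq:nu}, the pairs $(\rv q_i,\rv u_i)$ form a PPP with intensity $\nu\otimes\mu$, where
\[
\mu(\cdot)=\E\big[\ell(\rv h);\ \rv h/\|\rv h\|\in\cdot\,\big].
\]
The equation $\mathcal T(I)=I$ becomes
\begin{equation}\label{eq:iso}
\int uu^*\mu(\dd u)=I .
\end{equation}
In particular, $\mu$ has mass $N$. Put $\rv S(u)=u^*\rv R^{-1}u$ and $G=\E\,\rv R^{-1}=\E\,\rv w\rv w^*$. The matrix $G$ is finite by \eqref{eq:factor}.

\textit{Two identities.} For $0<\theta\le\infty$, let $\rv R_\theta$ be the sum restricted to $\rv q_i\le\theta$. It still has infinitely many terms with independent directions drawn from $\mu/N$, so it is almost surely invertible. Define $\rv S_\theta$ and $G_\theta$ from $\rv R_\theta$ as above. The event that no $\rv q_i$ exceeds $\theta$ is independent of $\rv R_\theta$ and has probability $\exp(-N\theta^{-\delta}/\Gamma(1-\delta))$. On this event $\rv R=\rv R_\theta$. Since $\Gamma(1-\delta)\ge1$,
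\begin{equation}\label{eq:trunc}
G_\theta\preceq e^{N\theta^{-\delta}}G .
\end{equation}
Define
\[
a_\theta(s)=\int_0^\theta\frac{q\,\nu(\dd q)}{1+qs},\qquad b_\theta(s)=\int_0^\theta\frac{q\,\nu(\dd q)}{(1+qs)^2}.
\]
Beta integrals give $a_\infty(s)=\Gamma(1+\delta)s^{\delta-1}$ and $b_\infty=\delta a_\infty$. The ratio $b_\theta/a_\theta$ is a weighted average of the decreasing function $q\mapsto1/(1+qs)$ over $(0,\theta]$. It therefore decreases in $\theta$, and $b_\theta\ge\delta a_\theta$.

For a unit vector $g$ we have, pathwise,
\[
g^*\rv R_\theta^{-1}g=\sum_{\rv q_i\le\theta}\rv q_i|g^*\rv R_\theta^{-1}\rv u_i|^2,\qquad 1=\sum_{\rv q_i\le\theta}\rv q_i\,(g^*\rv R_\theta^{-1}\rv u_i)(\rv u_i^*g).
\]
Apply the Mecke formula together with $(\rv R_\theta+quu^*)^{-1}u=\rv R_\theta^{-1}u/(1+q\rv S_\theta(u))$. This gives
\begin{align}
g^*G_\theta g&=\int\E\big[b_\theta(\rv S_\theta(u))\,|g^*\rv R_\theta^{-1}u|^2\big]\,\mu(\dd u),\label{eq:id1}\\
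1&=\int\E\big[a_\theta(\rv S_\theta(u))\,g^*\rv R_\theta^{-1}u\big]\,u^*g\;\mu(\dd u).\label{eq:id2}
\end{align}
We use \eqref{eq:id2} only when $\sup_{\|u\|=1}\E\,a_\theta(\rv S_\theta(u))<\infty$. In that case its absolute convergence follows from \eqref{eq:id1} and the Cauchy--Schwarz inequality.

\textit{Proof of (a).} Let $\gamma$ be the largest eigenvalue of $G$, with unit eigenvector $g$. For a unit vector $u$, the Cauchy--Schwarz and Jensen inequalities give
\[
|g^*Gu|^2\le\E\big[\rv S(u)^{\delta-1}|g^*\rv R^{-1}u|^2\big]\;\E\,\rv S(u)^{1-\delta}\le\gamma^{1-\delta}\,\E\big[\rv S(u)^{\delta-1}|g^*\rv R^{-1}u|^2\big].
\]
Integrate against $\mu$, using \eqref{eq:iso} on the left and \eqref{eq:id1} with $\theta=\infty$ on the right. The result is $\gamma^2\le\gamma^{2-\delta}/(\delta\Gamma(1+\delta))$. Hence, for every unit vector $u$,
\[
\tau(u)=\Gamma(1+\delta)\,\E\,\rv S(u)^\delta\le\Gamma(1+\delta)\gamma^\delta\le1/\delta=\alpha/2 .
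\]

\textit{Proof of (b) and (c).} Let $\tau_*>0$ be the minimum of $\tau$ on the unit sphere, attained at $g$. Since $\int\tau\,\dd\mu=\E\,\tau(\rv h)=N$, we have $\tau_*\le1$. Apply the Cauchy--Schwarz inequality to \eqref{eq:id2}, and then use $a_\theta\le b_\theta/\delta$, \eqref{eq:id1} and \eqref{eq:iso}:
\[
1\le\frac{g^*G_\theta g}{\delta}\int\E\,a_\theta(\rv S_\theta(u))\,|u^*g|^2\mu(\dd u)\le\frac{g^*G_\theta g}{\delta}\sup_{\|u\|=1}\E\,a_\theta(\rv S(u)).
\]
The last step also uses that $\rv S_\theta\ge\rv S$ and that $a_\theta$ is decreasing. By \eqref{eq:XV} and Lemma~\ref{lem:nbu},
\[
g^*Gg=\E\,\rv V(g)^{1/\delta}\le\Gamma(1+1/\delta)\,\tau_*^{1/\delta}.
\]
Together with \eqref{eq:trunc}, this yields
\begin{equation}\label{eq:boot}
1\le e^{N\theta^{-\delta}}\,\Gamma(1+1/\delta)\,\tau_*^{1/\delta}\ \sup_{\|u\|=1}\frac{\E\,a_\theta(\rv S(u))}\delta .
\end{equation}

If $\alpha<4$, take $\theta=\infty$. The exponent $1-1/\delta$ lies in $(-1,0)$, so Lemma~\ref{lem:nbu} gives
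\[
\frac{\E\,a_\infty(\rv S(u))}\delta=\Gamma(\delta)\,\E\,\rv S(u)^{\delta-1}=\E\,\rv V(u)^{1-1/\delta}\le\Gamma(2-1/\delta)\,\tau_*^{1-1/\delta}.
\]
This is finite, as required for \eqref{eq:id2}. Now \eqref{eq:boot} reads $1\le C_\alpha\tau_*$, which proves (b).

If $\alpha=4$, take $\theta=N^2$. Lemma~\ref{lem:nbu} gives $\PP(\rv V(u)<v)\le v/\tau_*$. Therefore
\[
\E\frac1{1+q\rv S(u)}=\E\,e^{-q\rv V(u)^2}\le\int_0^\infty\frac v{\tau_*}\,2qv\,e^{-qv^2}\dd v=\frac{\sqrt\pi}{2\tau_*\sqrt q}.
\]
Use this bound for $q>1$ and the bound $1$ for $q\le1$. Since $q\,\nu(\dd q)=\dd q/(2\sqrt{\pi q})$,
\[
\E\,a_\theta(\rv S(u))\le\frac1{\sqrt\pi}+\frac{\ln N}{2\tau_*}\le\frac{2+\ln N}{2\tau_*}.
\]
Now \eqref{eq:boot} gives $1\le2e(2+\ln N)\tau_*$, which proves (c).

\textit{Failure for $\alpha\ge4$.} Let $N=n+1$, with orthonormal basis $e_0,\dots,e_n$. Let $\rv h$ be uniform on the $2n$ vectors $e_k\pm e_0/\sqrt n$, $1\le k\le n$. Then $\|\rv h\|$ is constant and $\E\,\rv h\rv h^*=I/n$. So $\Omega$ is a multiple of $I$, and
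\[
\ell(e_0)=N(1+1/n)^{-\delta}\ge N/2 .
\]
With $\kappa=1$, the total path gains along $e_k\pm e_0/\sqrt n$ are $(2n)^{-1/\delta}\rv J_k^\pm$, where the $\rv J^\pm_k$ are independent copies of $\rv J$. For $g=e_0$, the minimum in \eqref{eq:sinr} separates over $k$ and equals
\[
(2n)^{-1/\delta}\sum_{k=1}^n\min_{z\in\C}\Big(\rv J_k^+\big|z+n^{-1/2}\big|^2+\rv J_k^-\big|z-n^{-1/2}\big|^2\Big)=4(2n)^{-1/\delta}\,\bar{\rv Z}_n .
\]
Here $\bar{\rv Z}_n$ is the average of $\rv Z_k=\rv J_k^+\rv J_k^-/(\rv J_k^++\rv J_k^-)$ over $k\le n$. Hence
\[
\tau(e_0)=2n\,\Gamma(1+\delta)\,\E(4\bar{\rv Z}_n)^{-\delta}.
\]
We have $\PP(\rv Z_k>y)\ge\PP(\rv J>2y)^2$, and the right side is of order $y^{-2\delta}$ as $y\to\infty$. For $\delta\le1/2$ the mean of $\rv Z_k$ is thus infinite, and $\bar{\rv Z}_n\to\infty$ almost surely. By convexity, $\E[1/\bar{\rv Z}_n]\le\E[1/\rv Z_1]=2\,\E[1/\rv J]<\infty$. The variables $\bar{\rv Z}_n^{-\delta}$ are therefore uniformly integrable, and $\tau(e_0)/\ell(e_0)\to0$. \hfill$\blacksquare$

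\subsection*{F. Proof of Theorem~\ref{thm:linear}}

\textit{Necessity.} Fix $\epsilon<1/2$ and suppose that $\liminf_Nc_N(\epsilon)/N>0$. By \eqref{eq:tc}, there is $\xi>0$ with $q_{\ell_N}(2\epsilon)\ge\xi N$ for all large $N$. This gives $\PP(\ell_N(\rv h^{(N)})<\xi N)\le2\epsilon$. Since $\epsilon$ is arbitrary, \eqref{eq:crit} follows.

\textit{Sufficiency.} Put $t=\lambda/\lambda_0$. We claim that, for every $y>0$,
\begin{equation}\label{eq:suff}
1-\ps\le\PP\big(\ell(\rv g)<y\big)+\frac{4Nt}{y^2}.
\end{equation}
Use the normalization of Appendix~E, in which $\ps=\PP(\Gamma(1+\delta)(\rv g^*\rv R^{-1}\rv g)^\delta\ge t)$. Choose $b>0$ with $\Gamma(1+\delta)\,y\,(2b)^{-\delta}=t$, and let $\rv B=\rv R(\rv R+bI)^{-1}$. Since $\rv R\succeq\rv q_i\rv u_i\rv u_i^*$ for each $i$,
\[
\E\tr\rv B=\E\sum_i\rv q_i\,\rv u_i^*(\rv R+bI)^{-1}\rv u_i\le\E\sum_i\frac{\rv q_i}{b+\rv q_i}=N\,\Gamma(1+\delta)\,b^{-\delta}\le\frac{2Nt}y .
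\]
With $\hat{\rv g}=\rv g/\|\rv g\|$, we have
\[
\rv g^*\rv R^{-1}\rv g\ge\rv g^*(\rv R+bI)^{-1}\rv g=\|\rv g\|^2\big(1-\hat{\rv g}^*\rv B\hat{\rv g}\big)/b .
\]
By the choice of $b$, the link succeeds whenever $\ell(\rv g)\ge y$ and $\hat{\rv g}^*\rv B\hat{\rv g}\le1/2$. The vector $\rv g$ is independent of $\rv B$ and distributed as $\rv h$. Markov's inequality and \eqref{eq:iso} therefore give
\[
\PP\big(\ell(\rv g)\ge y,\ \hat{\rv g}^*\rv B\hat{\rv g}>\tfrac12\big)\le\frac2y\,\E\int u^*\rv Bu\,\mu(\dd u)=\frac2y\,\E\tr\rv B\le\frac{4Nt}{y^2}.
\]
This proves \eqref{eq:suff}.

Given $\epsilon$, use \eqref{eq:crit} to choose $\xi>0$ with $\PP(\ell_N(\rv h^{(N)})<\xi N)\le\epsilon/2$ for all large $N$. Then \eqref{eq:suff} with $y=\xi N$ gives $c_N(\epsilon)\ge\epsilon(1-\epsilon)\,\xi^2N\lambda_0/8$ for all large $N$. \hfill$\blacksquare$

\end{document}
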